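\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{sub}[lemma]{}
\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\ke}{{\mathcal E}}
\newcommand{\kf}{{\mathcal F}}
\newcommand{\kg}{{\mathcal G}}
\newcommand{\ki}{{\mathcal I}}
\newcommand{\kk}{{\mathcal K}}
\newcommand{\kl}{{\mathcal L}}
\newcommand{\ko}{{\mathcal O}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Sheaves on Curves of low Degree]{On the Singularities of the Moduli Schemes of stable Sheaves supported on Curves of low Degree}
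\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find local equations at every point of the Simpson moduli scheme $M_{dm+\chi}(\P_n)$ for $d\le4$, $\chi$ prime to $d$, and all $n\ge3$. All these schemes are reduced. For $d=4$ there are three components. The first is smooth, the second is normal with rational singularities, and the third is singular exactly where the other two meet. The bound on $d$ is optimal: for every $d\ge5$ and $n\ge5$ we construct non-reduced fine moduli schemes of multiplicity $d$. We also show that all components are smooth, as Freiermuth and Trautmann found for $M_{3m+1}(\P_3)$, if and only if $d\le3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For coprime integers $d>0$ and $\chi$, the construction of C.~Simpson \cite{Sim} yields a projective fine moduli scheme $M_{dm+\chi}(\P_n)$ of stable sheaves with Hilbert polynomial $dm+\chi$. For $n=2$ it is smooth and irreducible by the work of J.~Le Potier \cite{LP}. In higher dimension and for large $d$ it inherits the pathologies of the Hilbert schemes of smooth curves, see \cite{Mum}, \cite{Vak}.

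The first case in between was settled by H.~G.~Freiermuth and G.~Trautmann \cite{FT}. They proved that $M_{3m+1}(\P_3)$ is a union of two smooth varieties of dimensions $12$ and $13$ which cross transversally. The twisted cubic component was later studied on all $\P_n$ by K.~Chung and Y.-H.~Kiem \cite{CK}, and it remains smooth there; see also \cite{HSS}.

For $M_{4m+1}(\P_3)$, J.~Choi, K.~Chung and M.~Maican \cite{CCM}, \cite{Ma2} showed that there are three irreducible components and listed the sheaves in their intersections. These results concern the underlying set, and the local analysis is postponed in \cite{CCM}. To our knowledge, neither the scheme structure nor the singularities of the components have been determined since.

In this paper we determine both, on every $\P_n$. We also find the exact multiplicities at which the two features of the theorem of Freiermuth and Trautmann, smooth components and reduced structure, cease to hold in general. Let $\Sigma$ denote the $5$-dimensional cone of $2\times4$ matrices of rank at most $1$. A scheme has {\sl type} $Y$ at a point if it agrees there, up to smooth factors, with $Y$ at some point of $Y$, see \ref{types}.

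\begin{theorem}\label{main}
Let $n\ge3$, let $\chi$ be prime to $d$, and let $M=M_{dm+\chi}(\P_n)$.
\begin{itemize}\itemsep3pt
\item[(1)] If $d\le4$, then $M$ is reduced. For $d=4$ it has at every point one of the four explicit types $Y_1,\dots,Y_4$ of \ref{models}.
\item[(2)] For $d=3$, $M$ is the union of two smooth components of dimensions $4n$ and $3n+4$, which meet transversally in dimension $3n+2$.
\item[(3)] For $d=4$, $M$ has three irreducible components $R$, $E$, $P$ of dimensions $5n+1$, $4n+5$, $3n+11$. Their general sheaves are supported on rational, elliptic and plane quartics respectively. The component $P$ is smooth.
\item[(4)] $R$ is normal with rational singularities. It has type $\Sigma$ everywhere except, in the case $\chi=1$, at the sheaves $\ko_{\P_4}/\ki_L^2$ with $L\subset\P_4\subset\P_n$ a line, and at the corresponding sheaves for other $\chi$. For $n=3$ its singular locus is smooth of dimension $11$, and blowing it up resolves $R$.
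\item[(5)] The scheme $R\cap P$ is irreducible of dimension $3n+5$ and has type $\Sigma$ everywhere. It is the singular locus of $E$, and $E$ has three branches at its general point. Outside $R$, the components $E$ and $P$ meet transversally in dimension $3n+7$. Outside $P$, the scheme $R\cap E$ is reduced of dimension $4n+3$.
\item[(6)] If $d\ge4$, some irreducible component of $M$ is not normal. Thus all components are smooth if and only if $d\le3$.
\item[(7)] Let $n\ge5$. If $d\ge6$, or if $d=5$ and $\chi\equiv\pm2\bmod5$, then $M$ is not reduced.
\end{itemize}
\end{theorem}

For $n=3$, part (2) is the transversality theorem of \cite{FT}, and the list of components in (3) is due to \cite{CCM}. Neither result is used in the proof. Part (5) gives a desingularization of the space of rational plane quartics which was asked for by Chung \cite{Ch}.

For $n\ge5$, parts (1) and (7) decide the reducedness of all these moduli schemes except $M_{5m+1}(\P_n)$ and its twists and duals. We do not settle that case. Nor do we find the first non-reduced multiplicity on $\P_3$ or $\P_4$. On $\P_3$ it lies between $5$ and $14$, by (1) and Mumford's example \cite{Mum}.

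The method is to project to a line, which turns a sheaf into a tuple of commuting matrices of binary forms. In sections 5 and 6 the commutation relations are solved over an arbitrary base ring. The resulting schemes are studied beforehand in section 4.

\vskip3mm
{\bf Notations.} The ground field $k$ is algebraically closed of characteristic $0$. Irreducible components carry their reduced structure. Two smooth components meet {\sl transversally} if their scheme-theoretic intersection is smooth. We put $S=k[s,t]$, and $S_A=A[s,t]$ for a Noetherian $k$-algebra $A$. For columns $u,v$ of length two, $\la u,v\ra=\det(u,v)$. If $e$ is a vector and $\gamma$ a linear functional, $e\otimes\gamma$ is the endomorphism $v\mapsto\gamma(v)e$.

\section{Schemes of stable sheaves}

Since $d$ and $\chi$ are coprime, $M=M_{dm+\chi}(\P_n)$ carries a universal sheaf, and its tangent space at $\kf$ is $\Ext^1(\kf,\kf)$, see \cite{HL}, 4.5 and 4.6. Twisting by $\ko(1)$ and the duality $\kf\mapsto\ke xt^{n-1}(\kf,\omega_{\P_n})$ of \cite{Ma1} give
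\[
M_{dm+\chi}(\P_n)\cong M_{dm+\chi+d}(\P_n)\cong M_{dm-\chi}(\P_n).
\]
These are isomorphisms of schemes, because a flat family of pure one-dimensional sheaves has a locally free resolution of length $n-1$, whose dual commutes with base change. For $d\le4$ we may therefore assume $\chi=1$, and we do so until the end of section 7.

A sheaf is {\bf planar} if it is an $\ko_H$-module for some plane $H$. By \cite{LP}, $M_{dm+\chi}(\P_2)$ is smooth and irreducible of dimension $d^2+1$. For $d\ge2$ the plane of a stable planar sheaf is unique. So the planar sheaves form an irreducible closed subset $P\subset M$ of dimension $d^2+1+3(n-2)$.

\begin{sub}\label{types}\rm{\bf Types.}
We say that $M$ has {\bf type} $Y$ at $\kf$ if there are smooth morphisms $M\leftarrow U\to Y$ with $\kf$ in the image of the first. Reducedness, smoothness, normality, rationality of singularities and the number of branches can then be read off from $Y$. So can the differences between the dimensions of the components.
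\end{sub}

\begin{sub}\label{spec}\rm{\bf Projection to a line.}
Choose coordinates $s,t,x_1,\dots,x_{n-1}$ such that the support of $\kf$ misses $\Lambda=Z(s,t)$. The projection $\pi:\P_n\smallsetminus\Lambda\to\P_1$ is the total space of $(n-1)\ko(1)$. Hence $\kf$ is equivalent to the bundle $\ke=\pi_*\kf$ of rank $d$ together with the commuting maps
\[
x_1,\dots,x_{n-1}:\ke\to\ke(1).
\]
This is the spectral correspondence of \cite{BNR}, and it holds for flat families as well. Subsheaves of $\kf$ correspond to invariant subsheaves of $\ke$, with the same cohomology and Hilbert polynomial.
\end{sub}

\begin{lemma}\label{split}
Let $2\le d\le4$ and $\kf\in M_{dm+1}(\P_n)$. Then either $\ke\cong\ko\oplus(d-1)\ko(-1)$, or $d=4$, $\kf$ is planar, and $M$ is smooth and equal to $P$ near $\kf$.
\end{lemma}

\begin{proof}
Write $\ke=\bigoplus\ko(a_i)$ with decreasing $a_i$. If $a_i\ge a_{i+1}+2$, the first $i$ summands are invariant and destabilize. Since $\sum a_i=1-d$, the only possibility besides the stated one is $(0,0,-1,-2)$.

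In that case the transposed maps form a stable tuple on $\ke^*(-2)=\ko\oplus\ko(-1)\oplus2\ko(-2)$, a bundle of slope $-5/4$. Let $f$ generate the first summand. By stability one of the maps, say $x$, does not preserve this summand. Then $sf,tf,xf$ form a basis of the sections of degree $1$.

Let $y$ be any endomorphism of degree $1$ commuting with $x$. After subtracting a linear combination of $s,t,x$, it kills $f$, and hence the saturation $\ke'$ of $S[x]f$. In particular $\ke'$ is invariant under the whole tuple. If $\ke'$ had rank $2$ or $3$, its slope would be at least $-1$. So $\ke'$ is the whole bundle and $y=0$.

Thus $\kf$ lies in a plane $H$ and $\dim\Hom(\kf,\kf(1))=3$. The exact sequence
\[
0\to\Ext^1_H(\kf,\kf)\to\Ext^1_{\P_n}(\kf,\kf)\to\Hom(\kf,\kf(1))^{n-2}
\]
gives $\dim T_\kf M\le17+3(n-2)=\dim P$.
\end{proof}

\section{A parameter space}

It remains to study the sheaves with $\ke=\ko\oplus(d-1)\ko(-1)$, that is, with $H^1\kf=0$. We regard $\ke$ as the graded $S$-module with basis $e_0$ in degree $0$ and $e_1,\dots,e_{d-1}$ in degree $1$. A subbundle of positive Euler characteristic has the form $Se_0+SV$ for a subspace $V$ of $ke_1+\dots+ke_{d-1}$. So a commuting tuple is stable if and only if no proper submodule of this form is invariant.

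Let $X$ be the scheme of stable tuples of endomorphisms of degree $1$, with the equations $[x_i,x_j]=0$. Since $\Ext^1(\ke,\ke)=0$, the natural map $X\to M$ is a principal bundle over an open subset of $M$, with the connected group $\operatorname{Aut}(\ke)/k^*$.

We shall often {\bf normalize} a tuple over $S_A$ by a change of the basis or of the coordinates of $\P_n$. Typical steps are to take $x_1e_0$ as the new $e_1$, or to subtract a linear form from some $x_i$. In each step the substitution is a uniquely determined member of a smooth irreducible family. It therefore only splits off a smooth factor from the parameter space.

Define the {\bf index} $r(\kf)$ as the dimension of the span of the $x_ie_0$ modulo $Se_0$. The map $H^0\ko(1)\otimes H^0\kf\to H^0\kf(1)$ has rank $r(\kf)+2$. So the index does not depend on the coordinates and is lower semi-continuous. By stability $1\le r\le d-1$, and planar sheaves have index $1$.

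\begin{lemma}\label{cyc}
Let $x,y$ be endomorphisms of $\bigoplus S_Ae_i$.
\begin{itemize}
\item[(i)] If $[x,y]=e_0\otimes\gamma$, then $\gamma(x^ie_0)=\gamma(y^ie_0)=0$ for all $i\ge0$.
\item[(ii)] Suppose that $\det(e_0,xe_0,\dots,x^{d-1}e_0)\in S_A$ has a unit among its coefficients. Then the endomorphisms commuting with $x$ are determined by their values on $e_0$, and they commute with each other.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\gamma(x^ie_0)=\tr([x,y]x^i)=0$, and likewise for $y$. (ii) The determinant is a non-zero divisor. After inverting it, these endomorphisms become polynomials in $x$.
\end{proof}

\begin{lemma}\label{orbits}
Let $d=4$ and $r(\kf)=1$. Then the closure of the $\GL_{n+1}$-orbit of $\kf$ contains one of the following stable planar sheaves, where $x=x_1$ and all other $x_i$ are zero:
\[
\begin{array}{lllll}
\kf':& xe_0=e_1,& xe_1=se_2+te_3,& xe_2=0,& xe_3=0,\\
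\kf'':& xe_0=e_1,& xe_1=se_2,& xe_2=se_3,& xe_3=0.
\end{array}
\]
\end{lemma}

\begin{proof}
Normalize $xe_0=e_1$ and $x_ie_0=0$ for $i>1$. These $x_i$ then kill the saturation of $S[x]e_0$. By stability the component of $xe_1$ in $Se_2+Se_3$ is non-zero. We may take it to be $se_2+te_3$ or $le_2$ with $l\ne0$. In the second case stability also forces the coefficient $l'$ of $e_3$ in $xe_2$ to be non-zero. Hence the tuple stays stable when the $x_i$, $i>1$, are scaled to zero.

Put $(w_0,\dots,w_3)=(0,1,2,2)$ in the first case and $(0,1,2,3)$ in the second. Rescaling $x$ and the basis multiplies the coefficient of $e_j$ in $xe_i$ by $c^{1+w_i-w_j}$. For $c\to0$ we obtain either $\kf'$, or the chain $xe_0=e_1$, $xe_1=le_2$, $xe_2=l'e_3$, $xe_3=0$. In the latter case choose $t$ proportional to neither $l$ nor $l'$ and scale it to zero. The limit is $\kf''$.
\end{proof}

\section{Four local models}

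\begin{sub}\label{models}\rm{\bf The schemes $Y_i$.}
An equation between binary forms stands for the equations between their coefficients.

$Y_1$ is the scheme of pairs $\omega_1,\omega_2\in\Lambda^2k^6$ with
\[
\omega_1\wedge\omega_1=\omega_1\wedge\omega_2=\omega_2\wedge\omega_2=0.
\]

$Y_2$ is the scheme of $3\times2$ matrices $B$, columns $\epsilon\in k^2$ and scalars $\mu_1,\dots,\mu_{n-3}$ with
\[
B\epsilon=0,\qquad \mu_a\Lambda^2B=0.
\]

$Y_3$ is defined by the $2$-minors of the matrix
\[
\begin{pmatrix}
\ell_1&\zeta_{11}&\zeta_{12}\\ \vdots&\vdots&\vdots\\ \ell_{n-2}&\zeta_{n-2,1}&\zeta_{n-2,2}\\ p&\xi_1&\xi_2
\end{pmatrix},
\]
where $\zeta_{aj},\ell_a,\xi_j,p$ are binary forms of degrees $0,1,2,3$ respectively.

$Y_4$ has coordinates $f_0,\dots,f_3$, $g_0,\dots,g_3$, $h_0,h_1,h_2$ and columns $\lambda_1,\dots,\lambda_{n-2}\in k^2$. With $[ij]=f_ig_j-f_jg_i$, its equations are $\Theta\lambda_a=0$, where
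\[
\Theta^T=\begin{pmatrix}
h_0&h_1&h_2&[01]&[02]&[03]\\
{}[03]&[13]&[23]&[02]-h_0&[03]+[12]-h_1&[13]-h_2
\end{pmatrix}.
\]
\end{sub}

Recall that $\Sigma$ is the cone over $\P_1\times\P_3$. It is normal with rational singularities, and blowing up its vertex resolves it.

\begin{proposition}\label{y1}
$Y_1$ is a normal variety with rational singularities. Outside the origin it has type $\Sigma$.
\end{proposition}

\begin{proof}
We use the following theorem, see \cite{Pop}. Let a connected reductive group with maximal unipotent subgroup $U$ act on a finitely generated $k$-algebra. If the ring of $U$-invariants is a normal domain with rational singularities, then so is the algebra.

The equations $\omega_i\wedge\omega_i=0$ define the product of two cones over a Grassmannian. Its coordinate ring is the domain $T=\bigoplus S_{(a,a)}\otimes S_{(b,b)}$, written in terms of Schur modules of $\GL_6$. For $a\ge b$ the Littlewood--Richardson rule gives
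\[
S_{(a,a)}\otimes S_{(b,b)}=\bigoplus_{b\ge i\ge j\ge0}S_{(a+i,\,a+j,\,b-j,\,b-i)}.
\]
Let $p_{ij},p'_{ij}$ be the coordinates of $\omega_1,\omega_2$, and put
\[
u=p_{12},\quad u'=p'_{12},\quad v=p_{12}p'_{13}-p_{13}p'_{12},\quad w=(\omega_1\wedge\omega_2)_{1234}.
\]
The highest weight vector of the displayed summand is $u^{a-b+j}u'^{\,j}v^{i-j}w^{b-i}$. Hence $u,u',v,w$ generate $T^U$, and $u,u',v$ generate $k[Y_1]^U$. These three are algebraically independent, as one sees on the pairs in which both $\omega_i$ are divisible by the first basis vector. So $k[Y_1]^U$ is a polynomial ring, and the first claim follows.

Outside the origin we may assume by homogeneity that $\omega_1=\varepsilon_1\wedge\varepsilon_2$. Then $\omega_1\wedge\omega_2=0$ means $\omega_2=c\,\omega_1+\varepsilon_1\wedge b_1+\varepsilon_2\wedge b_2$ with $b_i\in k^4$. The remaining equation is $b_1\wedge b_2=0$.
\end{proof}

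\begin{proposition}\label{y2}
$Y_2$ is reduced. Its components are $Y_2^E=Z(\epsilon,\mu)\cong\A^6$ and $Y_2^R=Z(B\epsilon,\Lambda^2B)\cong\Sigma\times\A^{n-3}$. Their intersection is reduced of codimension $2$ in $Y_2^E$.
\end{proposition}

\begin{proof}
Let $\fp=(\epsilon,\mu)$ and $\fq=(B\epsilon,\Lambda^2B)$. The ideal $\fq$ is generated by the $2$-minors of $B$ with the extra row $(\epsilon_2,-\epsilon_1)$, so it is prime. Let $\Delta_i$ be the minors of $B$. By Cramer's rule the ideal $I$ of $Y_2$ contains $\fp\Delta_i$. Modulo $I$, an element of $\fq$ is therefore a polynomial in $B$ alone. If it also lies in $\fp$, this polynomial is zero. Hence $I=\fp\cap\fq$. Finally $\fp+\fq=\fp+(\Lambda^2B)$.
\end{proof}

The next lemma reduces the other two models to the case of one row.

\begin{lemma}\label{rows}
Let $O$ be a $k$-algebra and $Z$ a matrix of indeterminates with $e$ rows. Let $T$ be the quotient of $O[Z]$ by a $\GL_e$-stable ideal, and let $\fd\subset T$ be generated by the $2$-minors of $Z$. Then $\fd$ is a direct summand of the $O$-module $T$. Moreover, $T$ is reduced provided that $\fd$ contains no non-zero nilpotent and the quotient $T_1$ of $T$ by all rows but the first is reduced.
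\end{lemma}

\begin{proof}
By Cauchy's formula, $\fd$ is the sum of the isotypic components whose partition has at least two parts. This gives the first claim. Under the hypothesis on $\fd$, a highest weight vector in the nilradical has weight $(j,0,\dots,0)$. But the sum of these weight spaces maps isomorphically onto $T_1$.
\end{proof}

\begin{proposition}\label{y34red}
The schemes $Y_3$ and $Y_4$ are reduced.
\end{proposition}

\begin{proof}
a) We apply lemma \ref{rows} to the rows of coefficients of $(\ell_a,\zeta_{a1},\zeta_{a2})$. Write $\ell_a=\ell_{a0}s+\ell_{a1}t$. In $k[Y_3]$ the ideal $\fd$ is generated by the elements $\delta=\ell_{a0}\ell_{c1}-\ell_{a1}\ell_{c0}$. The equations make $\ell_{a0}\ell_{c1}\zeta_{ej}$ symmetric in $a,c,e$, so $\delta\zeta_{ej}=0$. Furthermore
\[
s\,\delta\,\xi_j=(\ell_{c1}\ell_a-\ell_{a1}\ell_c)\xi_j=(\ell_{c1}\zeta_{aj}-\ell_{a1}\zeta_{cj})p=0.
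\]
Hence $\fd$ lies in the subring generated by the coefficients of the $\ell_a$ and $p$. This is a polynomial ring, as one sees by putting $\zeta=\xi=0$. So we may assume $n=3$ and drop the index $a$.

Now apply the lemma to the two rows of coefficients of $(\zeta_j,\xi_j)$. Here $\fd$ is generated by the elements $\delta_{il}=\xi_{1i}\xi_{2l}-\xi_{1l}\xi_{2i}$, where $\xi_j=\sum\xi_{ji}s^{2-i}t^i$. They are killed by the $\zeta_j$, by the same symmetry argument. We also have
\[
\ell\,(\xi_{1i}\xi_2-\xi_{2i}\xi_1)=p\,(\xi_{1i}\zeta_2-\xi_{2i}\zeta_1)=0.
\]
For $i=1$ this reads $\ell(\delta_{12}t^2-\delta_{01}s^2)=0$, whence $\ell\delta_{01}=\ell\delta_{12}=0$. Then $i=0$ gives $\ell\delta_{02}=0$. So $\fd$ lies in the polynomial subring generated by the coefficients of $p,\xi_1,\xi_2$.

We are left with the ring $T$ defined by the four equations $\ell\xi=\zeta p$. Grade it by the degree in $(\ell,\zeta)$, and let $Z\subset\P_2\times\A^7$ be the associated scheme. It has two components, the closure of the part $\zeta\ne0$ and the set $\zeta=\xi=0$. Both have dimension $5$, so $Z$ is a complete intersection. It is smooth where $\zeta\ne0$ and where $\ell$ does not divide $p$. Hence $Z$ is reduced.

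For $j\ge1$ we have $H^1\ko(j-2)=H^2\ko(j-3)=0$ on $\P_2$. By the Koszul complex, the degree $j$ part of $T$ therefore injects into $H^0\ko_Z(j)$. The degree $0$ part is a polynomial ring. So $T$ is reduced, and with it $Y_3$.

b) In $k[Y_4]$ the ideal $\fd$ of the minors $\la\lambda_a,\lambda_c\ra$ is killed by the entries of $\Theta$. Being a direct summand over $k[f,g,h]$, it injects into the quotient of $k[Y_4]$ by these entries. This quotient is the coordinate ring of $\Sigma\times\A^{2n-4}$. By lemma \ref{rows} we may assume that there is a single column $\lambda$.

The equations have an $\SL_2$-symmetry. Consider the cubics $f(u)=\sum f_iu_1^{3-i}u_2^i$ and $g(u)=\sum g_iu_1^{3-i}u_2^i$. Their B\'ezoutian $(f(u)g(v)-f(v)g(u))/\la u,v\ra$ is biquadratic, and its coefficient matrix has the rows
\begin{equation}\label{bez}
\begin{gathered}
B_0=([01],[02],[03]),\qquad B_1=([02],[03]+[12],[13]),\\ B_2=([03],[13],[23]).
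\end{gathered}
\end{equation}
Let $\beta(\lambda,u;v)$ be its polarization in $u$, and let $\tilde h$ be the quadratic form with coefficient row $h-\frac12B_1$. The entries of $\Theta\lambda$ are the coefficients in $u,v$ of the invariant expression $\beta(\lambda,u;v)+\la\lambda,u\ra\tilde h(v)$.

The scheme $Z\subset\P_1\times\A^{11}$ defined by $\Theta\lambda=0$ is therefore a homogeneous fibre bundle over $\P_1$. Its fibre over $(1:0)$ has the equations
\begin{equation}\label{fibre}
h_0,\ h_1,\ h_2,\ [01],\ [02],\ [03].
\end{equation}
This fibre is the scheme $Y_2$ for $n=3$, so $Z$ is reduced. Let $\kk$ be the kernel of $6\ko(-1)\to\ki_Z$. As in a), it suffices to show that $H^1\kk(j)=0$ for $j\ge1$. This holds if $\kk(2)$ is globally generated. By flatness and homogeneity, it is enough to lift generators of the module of relations of (\ref{fibre}) to sections of $\kk(2)$.

If $\sum_{i=1}^3c_i[0i]=0$ in $k[f,g]$, there is a $c_0$ with $\sum_{i=0}^3c_if_i=\sum_{i=0}^3c_ig_i=0$. The kernel of a generic $2\times4$ matrix is generated by the four Cramer relations, see \cite{Eis}, A2.6. It follows that the relations of (\ref{fibre}) are generated by the Koszul relations and the Pl\"ucker relation $(0,0,0,[23],-[13],[12])$. The Koszul relations lift to the Koszul relations of $\Theta\lambda$, which are sections of $\kk(2)$. Modulo Koszul relations the Pl\"ucker relation equals
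\[
c=(-h_2,\ [03],\ h_0-[02],\ [23],\ h_2-[13],\ [12]-h_1).
\]
Multiplying out gives $c\,\Theta=([01][23]-[02][13]+[03][12],\ 0)=0$. So $c$ is even a section of $\kk(1)$.
\end{proof}

\begin{proposition}\label{y34comp}
Let $Y=Y_3$ or $Y_4$. Then $Y$ has three irreducible components $Y^P,Y^R,Y^E$ with the following properties.
\begin{itemize}
\item[(i)] $Y^P$ is an affine space, $\dim Y^R=\dim Y^P+2n-10$ and $\dim Y^E=\dim Y^P+n-6$.
\item[(ii)] The scheme $Y^R\cap Y^P$ is $\A^4$ or $\Sigma$ and has codimension $6$ in $Y^P$. Moreover $Y^R=(Y^R\cap Y^P)\times\A^{2n-4}$.
\item[(iii)] $Y^E\smallsetminus Y^R$ is smooth, and $Y^P$ cuts out in it a smooth subscheme of codimension $n-2$.
\item[(iv)] $Y^E$ contains $Y^R\cap Y^P$ and has three branches at its general point.
\end{itemize}
\end{proposition}

\begin{proof}
a) Consider a point of $Y_3$. If all $\zeta_{aj}$ vanish, it lies in $Y^P=Z(\ell_a,\zeta_{aj})\cong\A^{10}$ or in $Y^R=Z(\zeta_{aj},\xi_j)\cong\A^{2n}$. Otherwise it has the form
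\[
(\ell_a,\zeta_{a1},\zeta_{a2})=u_a\,(\ell,\zeta_1,\zeta_2),\qquad(p,\xi_1,\xi_2)=h\,(\ell,\zeta_1,\zeta_2)
\]
with scalars $u_a$ and a quadratic form $h$. These formulas define a morphism from the cone over $\P_n\times\P_3$, consisting of the tensors $(u,h)\otimes(\ell,\zeta)$. It is finite, because only the vertex maps to $0$. Its image is $Y^E$, of dimension $n+4$.

Outside $Y^R$ we can normalize some $\zeta_j$ to $1$. Then $(u,h)$ is a non-zero column of the matrix, and the map is linear and injective in the remaining variables. So it is an embedding there, and $Y^P$ is given by $u=0$. A point of $Y^R\cap Y^P$ is just a cubic $p$. For $p\neq0$ its preimages correspond to the linear factors of $p$.

b) In $Y_4$ let $Y^P=Z(\lambda_a)\cong\A^{11}$ and $Y^R=Z(\Theta)\cong\Sigma\times\A^{2n-4}$. At any other point the $\lambda_a$ span a line $k\lambda$. By (\ref{fibre}) and homogeneity, $\lambda$ is then a common root of $f$ and $g$. So $Y^E$ is the image of
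\[
\{([\lambda],\lambda_a,f,g,h)\ |\ \lambda_a\in k\lambda,\ f(\lambda)=g(\lambda)=0,\ \Theta\lambda=0\}.
\]
This is a bundle over $\P_1$ with fibre $\A^{n+4}$. Its map to $Y_4$ is proper. It is an embedding where $\Theta\ne0$, because $[\lambda]$ is the kernel of $\Theta$ there. At a general point of $Y^R\cap Y^P$ the cubics $f,g$ are proportional and have three common roots.

In both cases the claims follow from these descriptions.
\end{proof}

\section{Sheaves of higher index and sheaves on cubics}

\begin{proposition}\label{r3}
Let $d=4$. At the sheaves of index $3$, $M$ has type $Y_1$. These sheaves form an irreducible open set if $n\ge4$, and the origin of $Y_1$ corresponds to the sheaves $\ko_{\P_4}/\ki_L^2$.
\end{proposition}

\begin{proof}
Normalize $x_ie_0=e_i$ for $i\le3$ and $x_ie_0=0$ for $i>3$. Then $x_i=0$ for $i>3$. The triple $x_1,x_2,x_3$ is the same as a commutative $S_A$-algebra with basis $1,x_1,x_2,x_3$ and multiplication table $x_ix_j=c_{ij}^0+\sum c_{ij}^lx_l$. Here the $c_{ij}^l$, $l\ge1$, are linear forms and the $c_{ij}^0$ are quadratic forms.

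The scheme of commutative associative tables of this shape is an open part of the Hilbert scheme of four points in $\A^3$. It was determined by S.~Katz \cite{Ka}, see also \cite{DS}, section 3.3. The $c_{ij}^0$ are quadratic forms in the eighteen $c_{ij}^l$, and after a linear change of these the scheme is $\A^3\times\{\omega\in\Lambda^2k^6\,|\,\omega\wedge\omega=0\}$. Substituting linear forms, so that $\omega=s\omega_1+t\omega_2$, we obtain $\A^6\times Y_1$. The factor $\A^3$ accounts for the translations, and $\omega=0$ for the square of a maximal ideal.
\end{proof}

{\bf Remark:} These sheaves are the structure sheaves of the arithmetically Cohen--Macaulay quartics of genus $0$ in $\P_4$. The irreducibility of this family is due to M.~Martin-Deschamps and R.~Piene \cite{MP}.

\begin{proposition}\label{r2}
Let $d=4$. At the sheaves of index $2$, $M$ has type $Y_2$. More precisely, all of them are projectively equivalent to members of one normalized family, which is the product of $Y_2$ with an affine space. In this family the index is $2$ exactly for $\mu=0$, and the sheaf is generated by its section exactly for $(\epsilon,\mu)\ne0$.
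\end{proposition}

\begin{proof}
Call the maps $x,y,z_1,\dots,z_{n-3}$. Normalize $xe_0=e_1$, $ye_0=e_2$ and $z_ae_0=\mu_ae_3$. After translating $x$ and $y$ by linear forms we can write
\begin{align*}
xe_1&=q_1e_0+a_1e_1+a_2e_2+\alpha_1e_3,& xe_3&=q_4e_0+u_1e_1+u_2e_2,\\
xe_2=ye_1&=q_2e_0+b_1e_1+b_2e_2+\alpha_2e_3,& ye_3&=q_5e_0+v_1e_1+v_2e_2,\\
ye_2&=q_3e_0+c_1e_1+c_2e_2+\alpha_3e_3.
\end{align*}
The $q_i$ are quadratic and all other coefficients are linear. At a sheaf of index $2$ we have $\mu=0$, so stability forces $\alpha\ne0$. A general choice of $x$ in the pencil spanned by $x,y$ gives $\alpha_1\ne0$, and we normalize $\alpha_1=s$. All commuting tuples of this form are stable.

Set the coefficients of $e_1,e_2,e_3$ in the vectors $[x,y]e_i$ equal to zero. This gives
\begin{align*}
q_1&=a_2(b_1-c_2)+b_2(b_2-a_1)+\alpha_2u_2-\alpha_1v_2,\\
q_2&=a_2c_1-b_1b_2+\alpha_1v_1-\alpha_2u_1,\\
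q_3&=b_1(b_1-c_2)+c_1(b_2-a_1)+\alpha_2v_1-\alpha_3u_1,\\
q_4&=a_2v_1+b_2(v_2-u_1)-c_2u_2,\\
q_5&=c_1u_2-b_1(v_2-u_1)-a_1v_1,
\end{align*}
together with
\[
N\alpha=0,\qquad N=(N_1,N_2,N_3)=\begin{pmatrix}b_1&b_2-a_1&-a_2\\c_1&c_2-b_1&-b_2\\v_1&v_2-u_1&-u_2\end{pmatrix}.
\]
If these equations hold, then $[x,y]=e_0\otimes\gamma$. By lemma \ref{cyc}, $\gamma$ kills $e_0,e_1,e_2$ and $se_3$. So $x$ and $y$ commute.

The entries of $N$ are nine independent linear forms. Let $B$ be the coefficient of $t$ in $(N_2,N_3)$, and $\epsilon$ the coefficient of $t$ in $(\alpha_2,\alpha_3)^T$. The equation $sN_1+\alpha_2N_2+\alpha_3N_3=0$ has a solution $N_1$ if and only if $B\epsilon=0$, and the solution is unique.

Now put $w=x^2-a_1x-a_2y-q_1$, so that $we_0=se_3$. Suppose that $z$ commutes with $x,y$ and $ze_0=\mu e_3$. Then $sz-\mu w$ kills $e_0,e_1,e_2,se_3$, so it vanishes. Hence $z$ exists if and only if $\mu w\equiv0\bmod s$. It is then unique, and any two such maps commute.

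Modulo $s$, the map $w$ kills $e_0,e_1,e_2$. By the formulas for $q_1$ and $q_4$, the coefficients of $e_1,e_2,e_3$ in $we_3$ are congruent to
\[
b_2(v_2-u_1)-u_2(c_2-b_1),\quad u_2(b_2-a_1)-a_2(v_2-u_1),\quad a_2(c_2-b_1)-b_2(b_2-a_1).
\]
These are the minors of $(N_2,N_3)$, so $\mu\Lambda^2B=0$ is necessary. Conversely, under this condition $\mu we_3\equiv ce_0$ for some $c$. Then $ce_1\equiv\mu xwe_3=\mu wxe_3\equiv0$, so the condition is sufficient.

We have found the equations of $Y_2$. The cokernel of the section is $S/(\alpha_1,\alpha_2,\alpha_3,\mu)$, which proves the last claim.
\end{proof}

\begin{proposition}\label{cubics}
For $d\le2$ the scheme $M$ is smooth. For $d=3$ it has everywhere the type of the union of two linear spaces
\[
\lambda_a\xi_1=\lambda_a\xi_2=0,\qquad a=1,\dots,n-2,
\]
and part (2) of theorem \ref{main} holds.
\end{proposition}

\begin{proof}
For $d=1$, $M$ is a Grassmannian. For $d=2$ we normalize $x_1e_0=e_1$ and $x_i=0$ for $i>1$, and no equation remains.

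Let $d=3$. At index $2$ we repeat the preceding calculation without $e_3$. It determines $q_1,q_2,q_3$ and leaves no equation. So the sheaves of index $2$ form a smooth irreducible open set.

At index $1$ call the maps $x,y_1,\dots,y_{n-2}$. Using stability, normalize
\[
xe_0=e_1,\quad xe_1=qe_0+le_1+se_2,\quad xe_2=q'e_0+l'e_1,\quad y_ae_0=\lambda_ae_2.
\]
As before, $sy_a=\lambda_aw$ with $w=x^2-lx-q$, and the only conditions are $\lambda_aw\equiv0\bmod s$. Modulo $s$, the map $w$ kills $e_0,e_1$, and
\[
we_2\equiv(l'q-lq')e_0+q'e_1-qe_2.
\]
This gives the stated equations, with $\xi_1,\xi_2$ the coefficients of $t^2$ in $q,q'$. The space $\lambda=0$ corresponds to $P$, of dimension $3n+4$. The space $\xi=0$ corresponds to the closure of the set of index $2$, and the other dimensions follow.
\end{proof}

\section{Deformations of planar sheaves}

Let $d=4$. By lemma \ref{orbits} it remains to describe $M$ near $\kf'$ and $\kf''$. We call the maps $x,y_1,\dots,y_{n-2}$.

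\begin{proposition}\label{chart3}
In a neighbourhood of $\kf'$, $M$ has type $Y_3$. The planar sheaves correspond to $Y^P$, and the index is $1$ plus the dimension of the span of the $\ell_a$.
\end{proposition}

\begin{proof}
Write the elements of $W=S_Ae_2+S_Ae_3$ as columns, and put $b=(s,t)^T$. Normalize
\[
\tr x=0,\qquad xe_0=e_1,\qquad xe_1=b,\qquad y_ae_0=\lambda_a\in A^2.
\]
The third step is unique if the new $e_3$ is not allowed to involve $se_0$. Fix $y=y_a$ and $\lambda=\lambda_a$. Then $ye_1=x\lambda$, and for $v\in W$ we write
\[
xv=Q(v)e_0+L(v)e_1+Cv,\qquad yv=Q'(v)e_0+L'(v)e_1+C'v.
\]
Here $Q,Q'$ are quadratic, $L,L',C,C'$ are linear, and $\tr C=0$. The components of $[x,y]$ from $e_1$ to $W$, from $W$ to $W$ and from $W$ to $e_1$ vanish if and only if
\begin{align}
C'b&=C^2\lambda+L(\lambda)b,\label{e1}\\
bL'+[C,C']&=\lambda Q+C\lambda L,\label{e2}\\
Q'&=L(\lambda)L+L'C-LC'.\label{e3}
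\end{align}
Since a commutator has trace zero, these equations imply
\begin{equation}\label{e4}
[x,y]=e_0\otimes\gamma,\qquad\gamma|_W=QC'-Q(\lambda)L-Q'C.
\end{equation}

We have $C^2=\delta\cdot1$ for a quadratic form $\delta$. Let $D$ be half of its gradient, so that $D(b)=\delta$. The solutions of (\ref{e1}) are
\[
C'=\lambda D+L(\lambda)\cdot1+z\la b,\cdot\ra,\qquad z\in A^2.
\]
Equation (\ref{e2}) can be solved for $L'$, and then uniquely, if and only if it holds after applying $\la b,\cdot\ra$. Put $\ell=\la b,\lambda\ra$ and $p=\la b,Cb\ra$. We use the identities
\[
\la b,v\ra z-\la b,z\ra v=\la z,v\ra b,\qquad \la b,C\lambda\ra b=p\lambda-\ell\,Cb.
\]
The second follows from the first because $\tr C=0$. By the first, the condition for (\ref{e2}) is
\[
p\la z,\cdot\ra=\ell\,(Q+DC)+\la b,C\lambda\ra(L-D).
\]
Write $L-D=\la\nu b,\cdot\ra$ with a $2\times2$ matrix $\nu$ over $A$. Define columns $\zeta$ and $\xi$ by
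\[
\zeta=z-\nu\lambda,\qquad\la\xi,\cdot\ra=Q+DC-\la\nu Cb,\cdot\ra.
\]
By the second identity the condition becomes $p\zeta=\ell\xi$.

The normalized tuples thus form a closed subscheme of the affine space whose coordinates are the coefficients of $C,L,\xi,\ell_a,\zeta_a$. Let $J$ be its ideal, and let $\fm$ be the ideal of the origin, which represents $\kf'$. The coefficients of $p$ are four independent linear functions of $C$. So the equations of $Y_3$ generate an ideal $I$ defining $Y_3\times\A^6$. We show that $I=J$ near the origin.

At a closed point of $Z(I)$ the equations (\ref{e1})--(\ref{e3}) can be solved. Moreover $\det(e_0,xe_0,x^2e_0,x^3e_0)=p$. If $p\ne0$, lemma \ref{cyc} and (\ref{e4}) show that all the maps commute. Such points are dense in every component of $Y_3$, and $I$ is radical by proposition \ref{y34red}. Hence $J\subset I$.

Conversely, $J$ contains the coefficients of $p\zeta_a-\ell_a\xi$. Modulo $J+\fm^2$ we have
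\[
L'\equiv0,\quad Q'\equiv0,\quad ye_1\equiv0,\quad C'\equiv\zeta\la b,\cdot\ra,\quad Q\equiv\la\xi,\cdot\ra.
\]
Therefore, modulo $J+\fm^3$ and for $v\in W$,
\begin{gather*}
\gamma_a(v)\equiv\la\xi,\zeta_a\ra\la b,v\ra,\qquad[y_a,y_c]e_0\equiv\ell_c\zeta_a-\ell_a\zeta_c,\\
[y_a,y_c]v\equiv\la\zeta_a,\zeta_c\ra\la b,v\ra b.
\end{gather*}
The left hand sides vanish modulo $J$, so all generators of $I$ lie in $J+\fm^3$. Since $I$ is generated by quadrics, $I\cap\fm^3=\fm I$. Hence $I=J+\fm I$, and Nakayama's lemma applies.

Finally, a normalized tuple is planar if and only if all $y_a$ vanish, that is, all $\ell_a$ and $\zeta_a$ vanish. The formula for the index follows from $y_ae_0=\lambda_a$.
\end{proof}

\begin{proposition}\label{chart4}
In a neighbourhood of $\kf''$, $M$ has type $Y_4$. The planar sheaves correspond to $Y^P$, and the index is $1$ plus the dimension of the span of the $\lambda_a$.
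\end{proposition}

\begin{proof}
a) The map $x$ alone makes $\ke$ a graded module over $T=A[s,t,x]$, that is, a family of sheaves on a plane. The module is generated by $e_0,e_2,e_3$, with relations expressing $x^2e_0,xe_2,xe_3$. So it is the cokernel of a matrix
\[
\Phi=\binom qK:\ 3T(-2)\to T\oplus2T(-1),
\]
as in \cite{DM}. With the generators $e_0,e_3,-e_2$, the sheaf $\kf''$ is given by $q=(0,0,x^2)$ and
\[
K=K_0=\begin{pmatrix}x&s&0\\0&x&s\end{pmatrix}.
\]
Presentations lift to deformations, so the space of nearby matrices $\Phi$ is smooth over $M_{4m+1}(\P_2)$. We use it in place of the space of maps $x$.

Normalize $y_ae_0$ to be a column $\lambda_a\in A^2$ in the last two generators. At $\kf''$ the determinant in lemma \ref{cyc}(ii) is $s^3$. So the $y_a$ are determined by the $\lambda_a$ and commute automatically. It remains to decide for which $\lambda=(\lambda',\lambda'')^T$ there is an endomorphism $y$ of degree $1$ with $ye_0=\lambda$.

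b) {\bf Claim:} $y$ exists if and only if there are matrices $\beta,\gamma$ of linear forms with
\begin{equation}\label{lift}
\lambda q=K\beta-\gamma K.
\end{equation}
Indeed, $y$ amounts to an identity $\left(\begin{smallmatrix}0&\theta\\ \lambda&\gamma\end{smallmatrix}\right)\Phi=\Phi\beta$, that is, to (\ref{lift}) together with $q\beta=\theta K$. Let $K^1,K^2$ be the rows of $K$ and let $\Delta=K^1\times K^2$ be the column of its minors. For $K_0$ these are $s^2,-sx,x^2$, so near $K_0$ they generate an ideal of grade $2$. By the Hilbert--Burch theorem, the rows of $K$ generate the relations of $\Delta$, and $\Delta$ generates the kernel of $K$.

Assume (\ref{lift}), and put $v=\operatorname{adj}(\Phi)\binom0\lambda$. Then $qv=0$ and $Kv=\lambda\det\Phi=K\beta\Delta$. So $\beta\Delta-v=a\Delta$ for a linear form $a$. Subtracting the scalar matrix $a$ from $\beta$ and $\gamma$ preserves (\ref{lift}) and gives $q\beta\Delta=0$. Hence $q\beta=\theta K$ for some $\theta$, which proves the claim.

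c) If $K_0\beta=\gamma K_0$ for constant matrices, then $\beta$ and $\gamma$ are the same scalar. So $K_0$ has an open orbit under $(\GL_2\times\GL_3)/k^*$ among the matrices of linear forms in $s,x$. Using this group and the translations of $s,x$ by multiples of $t$, we normalize
\[
K=K_0+tK_1,\qquad K_1=\begin{pmatrix}\tau_1&2\tau_2&\tau_3\\-\tau_0&-2\tau_1&-\tau_2\end{pmatrix}.
\]
The row $q$ can be written uniquely as
\begin{gather*}
q=\Delta^TD+t\kappa K+tq_1+t^2q_0,\\
q_1=(s\sigma_0-x\sigma_1,\ 2s\sigma_1-2x\sigma_2,\ s\sigma_2-x\sigma_3),
\end{gather*}
with a constant $3\times3$ matrix $D$, constant rows $\kappa,q_0$ and constants $\sigma_i$. The first two summands do not affect the solvability of (\ref{lift}). For the first, a solution is $\gamma=0$, $\beta v=(\lambda'K^2-\lambda''K^1)\times Dv$. For the second it is $\beta=0$, $\gamma=-t\lambda\kappa$. So we may take $q=tq_1+t^2q_0$.

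We are free to add $(HK+a,KH+a)$ to $(\beta,\gamma)$, for a constant $3\times2$ matrix $H$ and a linear form $a$ in $s,x$. The map $(H,a)\mapsto K_0H+a$ is injective, hence bijective onto the $8$-dimensional space of $2\times2$ matrices of linear forms in $s,x$. So we may assume $\gamma=t\gamma_1$. Then $K_0\beta\equiv0\bmod t$, and therefore $\beta=t\beta_1$. Now (\ref{lift}) splits into
\[
\lambda q_1=K_0\beta_1-\gamma_1K_0,\qquad\lambda q_0=K_1\beta_1-\gamma_1K_1.
\]
Up to a common scalar summand, the first equation has the unique solution
\begin{align*}
\beta_1&=\lambda'\begin{pmatrix}-2\sigma_1&-3\sigma_2&-\sigma_3\\ \sigma_0&\sigma_1&0\\0&\sigma_0&\sigma_1\end{pmatrix}
+\lambda''\begin{pmatrix}-\sigma_2&-\sigma_3&0\\0&-\sigma_2&-\sigma_3\\ \sigma_0&3\sigma_1&2\sigma_2\end{pmatrix},\\
\gamma_1&=\lambda'\begin{pmatrix}-\sigma_1&-\sigma_2\\ \sigma_0&\sigma_1\end{pmatrix}
+\lambda''\begin{pmatrix}-\sigma_2&-\sigma_3\\ \sigma_1&\sigma_2\end{pmatrix}.
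\end{align*}
Put $(f_i)=(\tau_0,3\tau_1,3\tau_2,\tau_3)$ and $(g_i)=(\sigma_0,3\sigma_1,3\sigma_2,\sigma_3)$. With the rows $B_i$ of (\ref{bez}), multiplication gives
\[
K_1\beta_1-\gamma_1K_1=\begin{pmatrix}\lambda'\eta-\lambda''B_2\\ \lambda'B_0+\lambda''(B_1+\eta)\end{pmatrix},
\]
where
\[
\eta=(2\tau_2\sigma_0-\tau_1\sigma_1-\tau_0\sigma_2,\ \ \tau_3\sigma_0+4\tau_2\sigma_1-5\tau_1\sigma_2,\ \ 2\tau_3\sigma_1-\tau_2\sigma_2-\tau_1\sigma_3).
\]
In the new coordinates $h=q_0-\eta$ the second equation becomes
\[
\lambda'h+\lambda''B_2=0,\qquad\lambda'B_0+\lambda''(B_1-h)=0.
\]
This is $\Theta\lambda=0$. The other statements follow from $y_ae_0=\lambda_a$.
\end{proof}

\section{The three components}

\begin{proof}[Proof of theorem \ref{main}, (1)--(5)]
The case $d\le3$ is proposition \ref{cubics}. Let $d=4$. By lemma \ref{orbits}, every sheaf of index $1$ can be moved into one of the two neighbourhoods of section 6. Together with lemma \ref{split} and propositions \ref{r3} and \ref{r2}, this accounts for all points of $M$. By section 4 all four types are reduced. This proves (1).

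Consider the open set of sheaves of index at least $2$. By proposition \ref{r2}, the components $Y_2^R$ and $Y_2^E$ sweep out two irreducible subsets of it under $\GL_{n+1}$. Let $R$ and $E$ be their closures in $M$. They are distinct components, because only the first contains sheaves generated by their section. For $n\ge4$ the general point of $Y_2^R$ has index $3$, so $R$ contains the irreducible open set of proposition \ref{r3}. Thus $R$ and $E$ are the only components which contain sheaves of index at least $2$.

The structure sheaves of smooth rational quartics lie in $R$, and the line bundles of degree $1$ on elliptic quartics lie in $E$. Both classes of sheaves are open in $M$.

In $Y_3$ and $Y_4$, the component $Y^P$ corresponds to $P$. The general points of $Y^R$ and $Y^E$ have index at least $2$, so each of them belongs to $R$ or to $E$. For $n\ge4$ their indices are $3$ and $2$. For $n=3$ we have $\dim Y^R<\dim Y^E$, and $\dim R<\dim E$ by proposition \ref{y2}. In either case $Y^R$ corresponds to $R$ and $Y^E$ to $E$. Hence $M=R\cup E\cup P$. Now (3) follows from $\dim P=3n+11$, lemma \ref{split} and proposition \ref{y34comp}(i).

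Part (4) follows from propositions \ref{y1}, \ref{y2} and \ref{y34comp}(ii). Note that index $3$ does not occur for $n=3$, and that blowing up the singular locus commutes with smooth morphisms.

The component $E$ is smooth at the sheaves of index $2$ and contains no sheaf of index $3$. The equations of $Y^R$ show that a sheaf of index $1$ in $R$ is planar. So all of (5) follows from propositions \ref{y2} and \ref{y34comp}, except for the irreducibility of $R\cap P$.

Setting all $y_a$ equal to zero is the projection to a plane, and it maps $Y^R$ onto $Y^R\cap Y^P$. So the general point of every component of $R\cap P$ is a sheaf $\nu_*\ko_{\P_1}$, where $\nu$ is a map of degree $4$ to a plane. The stable sheaves of this kind form an irreducible set of dimension at most $11+3(n-2)=3n+5$. As $R\cap P$ has pure dimension $3n+5$, it is the closure of this set.
\end{proof}

{\bf Remark:} The last step shows that $R\cap P$ is a homogeneous bundle over the Grassmannian of planes. Its fibre is the closure of the space of rational quartics in $M_{4m+1}(\P_2)$, which is studied in \cite{Ch}. This closure therefore has type $\Sigma$. Its singular locus is smooth of dimension $6$, and blowing it up gives a desingularization, as asked for in the introduction of \cite{Ch}.

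\section{Higher multiplicities}

Now $\chi$ is any integer prime to $d$. The next two propositions are parts (6) and (7) of theorem \ref{main}.

\begin{proposition}
Let $d\ge4$ and $n\ge3$. The closure $E$ of the set of line bundles on smooth curves of genus $1$ is an irreducible component of $M_{dm+\chi}(\P_n)$ which is not normal.
\end{proposition}

\begin{proof}
The set in question is open and non-empty. It is irreducible, being parametrized by a curve of genus $1$, line bundles of degrees $d$ and $\chi$, and $n+1$ sections of the first. So $E$ is a component.

Let $C$ be an irreducible rational curve of degree $d$ in a plane $H$ whose only singularities are nodes $p_1,\dots,p_\delta$. Then $\delta\ge3$. Let $\nu$ be the normalization and $\kf=\nu_*\ko_{\P_1}(\chi-1)$. This sheaf is stable, since it has rank $1$ on an integral curve.

Project the sheaves near $\kf$ to $H$ and take Fitting supports. This gives a deformation of $C$ by integral nodal curves. On an \'etale neighbourhood of $\kf$, let $t_i$ be the smoothing parameter of the node $p_i$. The geometric genus of a nearby curve is the number of $t_i$ which do not vanish. For a general sheaf of $E$, the projected curve is reduced of degree $d$ and hence birational to the support. So exactly one $t_i$ is non-zero, and $t_1t_2=0$ on $E$.

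Let $C_i$ be obtained from $C$ by normalizing all nodes except $p_i$. It has arithmetic genus $1$. Choose a one-parameter smoothing of $C_i$. After a base change, $\ko_{C_i}(1)$ extends to this family, and so do its sections, because $H^1\ko_{C_i}(1)=0$. A general extension of the map $C_i\to\P_n$ embeds the general fibre.

The sheaf $\kf$ is the direct image of the ideal sheaf of $p_i$ in $C_i$, twisted by a multiple of a smooth point. After a further base change there are sections of the family through these two points. They extend $\kf$ to a flat family whose general member is a line bundle on an embedded curve of genus $1$. The nodes $p_j$, $j\ne i$, persist in the projection, being transversal crossings of two branches of the map. So $t_i\ne0$ along this family.

Hence $\kf\in E$, and $t_1,t_2$ are non-zero in the completed local ring of $E$ at $\kf$. Since their product vanishes, $E$ is not normal.
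\end{proof}

The source of nilpotents is a theorem of I.~Schur, see \cite{Jac}. Over an algebraically closed field of characteristic $0$, a commutative algebra of $4\times4$ matrices has dimension at most $5$. If the dimension is $5$, it is conjugate to the algebra spanned by $1$ and the matrices $\left(\begin{smallmatrix}0&0\\ *&0\end{smallmatrix}\right)$ with $2\times2$ blocks. We combine this with the familiar fact that two linear forms over a non-reduced ring can have product zero although the products of their coefficients do not all vanish.

\begin{proposition}
Let $n\ge5$. If $d\ge6$, or if $d=5$ and $\chi\equiv\pm2\bmod5$, then $M_{dm+\chi}(\P_n)$ is not reduced.
\end{proposition}

\begin{proof}
By twisting and duality we may assume $0<\chi<d/2$.

a) {\sl The sheaf.} Let $L$ be the line on which all $x_i$ vanish, and let $H\supset L$ be the plane with coordinates $s,t,x_4$. Define a sheaf $\kg$ supported on $L$ by
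\[
\pi_*\kg=\ko g_1\oplus\ko g_2\oplus\ko(-1)h_1\oplus\ko(-1)h_2,
\]
\begin{equation}\label{act}
x_1=h_1\otimes g_1^*,\qquad x_2=h_1\otimes g_2^*,\qquad x_3=h_2\otimes g_2^*,
\end{equation}
and $x_i=0$ for $i\ge4$. A subsheaf with a non-zero section contains $h_1$, and a subsheaf with two independent sections is $\kg$. So $\kg$ is semi-stable with Hilbert polynomial $4m+2$.

Let $p_1,p_2\in L$ be the points $s=0$ and $t=0$. For $d\ge6$ choose a smooth curve $D\subset H$ of degree $d-4$ which passes through $p_1,p_2$ and misses $\Lambda$. Since $\chi\le d-4$, there is a line bundle $\kl$ on $D$ with Euler characteristic $\chi$ and $H^0\kl(-1)=0$. Put
\[
\kf=\ker(\kg\oplus\kl\to k_{p_1}\oplus k_{p_2}),
\]
where $\kg\to k_{p_i}$ is the value of $g_i^*$ and $\kl\to k_{p_i}$ is surjective. For $d=5$ take a line $D\ne L$ in $H$ through $p_1$ missing $\Lambda$, let $\kl=\ko_D$, and omit $k_{p_2}$.

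In both cases $\kf$ has Hilbert polynomial $dm+\chi$ and maps onto $\kg$ and onto $\kl$. The kernel $\kg'$ of $\kf\to\kl$ has the basis $sg_1,tg_2,h_1,h_2$, with $g_2$ in place of $tg_2$ if $d=5$.

The sheaf $\kf$ is stable. Indeed, a proper saturated subsheaf either lies in $\kg'$ or has a quotient supported on $L$. In the first case its Euler characteristic is at most $0$, unless $d=5$ and it contains $g_2$. Then it also contains $h_1,h_2$, and the ratio of Euler characteristic to multiplicity is at most $1/3<2/5$. In the second case the quotient is a quotient of $\kg$, so its ratio is at least $1/2>\chi/d$.

b) {\sl A deformation.} Pull back the functionals $g_i^*,h_i^*$ to $\ke=\pi_*\kf$. Then (\ref{act}) remains valid on $\ke$. Moreover $x_4h_i=0$ and $g_i^*x_4=h_i^*x_4=0$. Let $\psi:\pi_*\kg'\to\ko(-1)$ be the coefficient of the basis element $sg_1$. It extends to $\ke$, because
\[
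\Ext^1(\pi_*\kl,\ko(-1))=H^0(\kl(-1))^*=0.
\]
Consider the Artin ring
\[
A=k[u_0,u_1,v_0,v_1]\big/\big((u_0,u_1)^2,\ (v_0,v_1)^2,\ u_0v_0,\ u_0v_1+u_1v_0,\ u_1v_1\big)
\]
and the forms $u=u_0s+u_1t$ and $v=v_0s+v_1t$. Then $uv=0$ but $u_0v_1\ne0$. Replace $x_3$ and $x_4$ by
\[
\tilde x_3=x_3+u\,h_2\otimes h_2^*,\qquad\tilde x_4=x_4+v\,h_2\otimes\psi.
\]
We have $\tilde x_3\tilde x_4=uv\,h_2\otimes\psi=0$, and all other products of two different maps vanish as well. So this is a deformation of $\kf$. It gives a homomorphism $O\to A$ from the completed local ring $O$ of $M$ at $\kf$.

c) {\sl A nilpotent ideal.} Choose a point $(1:t_0)\in\P_1$ outside $\pi(D\cap L)$, and put $s=1$, $t=t_0+z$. The universal sheaf gives a free $O[[z]]$-module of rank $d$ with commuting endomorphisms. Modulo the maximal ideal, $x_4$ has the eigenvalue $0$ with multiplicity exactly $4$. By Hensel's lemma the corresponding summand lifts uniquely to an invariant free summand of rank $4$. Let $X_1,\dots,X_4$ be the restrictions of $x_1,\dots,x_4$ to it.

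Let $\mathfrak f\subset O[[z]]$ be the ideal of the $5$-minors of the $16\times5$ matrix $(1,X_1,\dots,X_4)$. Let $\mathfrak g$ be the ideal of the entries of $(X_3-\frac14\tr X_3)^2$. By Schur's theorem every prime ideal of $O[[z]]$ contains $\mathfrak f$ or $\mathfrak g$. Let $c(\mathfrak f),c(\mathfrak g)\subset O$ be generated by all coefficients of the elements of these ideals. Taking the primes $\fp[[z]]$ with $\fp\subset O$ prime, we see that $c(\mathfrak f)c(\mathfrak g)$ lies in the nilradical of $O$.

Over $A[[z]]$ the summand is spanned by $g_1,g_2,h_1,h_2$, and
\[
X_1=h_1\otimes g_1^*,\quad X_2=h_1\otimes g_2^*,\quad X_3=h_2\otimes(g_2^*+uh_2^*),\quad X_4=v\,h_2\otimes g_1^*.
\]
One of the $5$-minors is $\pm v$, and the coefficient of $h_2$ in $(X_3-\frac u4)^2g_2$ is $\frac u2$. So the ideal generated by $c(\mathfrak f)c(\mathfrak g)$ in $A$ contains $u_0v_1\ne0$. Thus $O$ is not reduced, and neither is $M$ at $\kf$.
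\end{proof}

\end{document}
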